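\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\CC{\mathscr{C}}
\def\HH{\mathcal{H}}

\begin{document}

\title{Counting Hamiltonian cycles in graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hamiltonian bipartite graph with minimum degree at least $4$ and girth $g$ has doubly exponentially many Hamiltonian cycles in terms of $g$. This improves on an exponential bound of Thomassen from 1996, and is best possible up to the constant in the second exponent. The same holds for all Hamiltonian regular graphs of large degree. Our proof combines a parity argument with a percolation process and a halving argument.
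\end{abstract}

\maketitle

\section{Introduction}
A graph is \emph{Hamiltonian} if it has a cycle through all of its vertices, and we write $h(G)$ for the number of such cycles in a graph $G$. Ever since Smith showed that a Hamiltonian cubic graph has at least three Hamiltonian cycles (see~\cite{tutte}), it has been asked when one Hamiltonian cycle guarantees many more. A large order is not enough. Thomassen and Zamfirescu~\cite{tz} found arbitrarily large $4$-regular $4$-connected Hamiltonian graphs with a bounded number of Hamiltonian cycles, and Zamfirescu~\cite{zam} found $3$-connected examples of any given minimum degree $d \ge 3$. A large girth, on the other hand, can be enough. In 1996, Thomassen~\cite{th96} proved that a Hamiltonian bipartite graph with minimum degree at least $4$ and girth $g$ has at least $(3/2)^{g/8}$ Hamiltonian cycles.

In this paper, we show that the true number is exponentially larger, and that it grows with the degree as well.

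\begin{theorem}\label{main}
Let $d \ge 4$, let $g \ge 4$ be even, and put $b = (\lfloor d/2 \rfloor + 1)/2$. If $G$ is a Hamiltonian bipartite graph of girth at least $g$ in which every vertex of one vertex class has degree at least $d$, then
\[ h(G) \ge b^{\,b^{g/2-1}/9}. \]
\end{theorem}

To put Theorem~\ref{main} in context, let $f(d,g)$ be the least number of Hamiltonian cycles in a Hamiltonian bipartite graph with minimum degree at least $d$ and girth at least $g$. Such a graph has exponentially many vertices in terms of $g$, so even the smallest examples only give a doubly exponential upper bound on $f(d,g)$. As far as we know, Thomassen's lower bound has not been improved, and so the following problem has been left open by his work.

\begin{problem}\label{prob}
For $d \ge 4$, how fast does $f(d,g)$ grow with $g$? In particular, is its growth exponential or doubly exponential?
\end{problem}

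A greedy construction shows that $f(d,g) \le (4d)^{(4d)^{g-1}}$; see Lemma~\ref{upper}. Theorem~\ref{main} therefore settles Problem~\ref{prob}: for all $d \ge 4$ and all sufficiently large $g$, we have
\[ \log\log f(d,g) = \Theta(g \log d), \]
with absolute implied constants. For graphs without $4$-cycles the theorem is sharper still, since it gives $\log f(d,6) = \Theta(d^2 \log d)$.

Less is known about graphs that are not bipartite. Here there are graphs with exactly one Hamiltonian cycle and minimum degree $3$, by Entringer and Swart~\cite{es}, or even $4$, by Fleischner~\cite{fl}. Thomason~\cite{thomason} showed that this cannot happen when all degrees are odd. Thomassen~\cite{th98} showed that it cannot happen in $d$-regular graphs with $d \ge 300$, and Haxell, Seamone and Verstra\"ete~\cite{hsv} lowered this to $d \ge 23$. Bradshaw, Halasz and Stacho~\cite{bhs} extended Thomassen's method to obtain lower bounds in terms of the degrees alone for the number of rainbow Hamiltonian cycles. Haythorpe~\cite{hay} conjectured a lower bound for regular graphs that is exponential in the order; this was disproved by Zamfirescu~\cite{zam} for degrees $5$, $6$ and $7$, and by Goedgebeur, Jooken, Lo, Seamone and Zamfirescu~\cite{gjlsz} for every degree. Our next result applies, in particular, to all $d$-regular graphs with $d \ge 1500$.

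\begin{theorem}\label{nonbip}
If $G$ is a Hamiltonian graph with girth at least $g$, maximum degree $\Delta$ and minimum degree $d \ge 200 \log \Delta$, then, with $b = d/64$, we have
\[ h(G) \ge b^{\,b^{\lfloor (g-1)/2 \rfloor}/18}. \]
\end{theorem}

Both theorems follow from one statement in which the girth does not appear. Let $\mu(G,D)$ be the least order of a nonempty subgraph of $G$ with average degree at least $D$, with $\mu(G,D) = \infty$ if there is no such subgraph. We show that a graph with few Hamiltonian cycles must contain a small dense subgraph.

\begin{theorem}\label{sparse}
Let $G$ be a Hamiltonian graph, and suppose that either
\begin{enumerate}
\item $G$ is bipartite, every vertex of one vertex class has degree at least $d \ge 4$, and $b = (\lfloor d/2 \rfloor + 1)/2$, or
\item $G$ has maximum degree $\Delta$ and minimum degree $d \ge 200\log \Delta$, and $b = d/64$.
\end{enumerate}
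Then $h(G) \ge b^{\,\mu(G,b+1)/18}$.
\end{theorem}

A parity argument produces one new cycle at a time, and gives no control over where that cycle lies. We get around this in two steps. First, we show that a second Hamiltonian cycle still exists after many edges of the first have been prescribed. The closest earlier result of this kind is in~\cite{gjlsz}, where the prescribed edges may cover $(1-\varepsilon)d$ vertices of a $d$-regular graph of large degree; for us, the number of prescribed edges may be exponential in the girth. Second, we prescribe edges one at a time so that each of them divides the number of surviving Hamiltonian cycles by $b$.

The first step uses a standard observation from bootstrap percolation, namely that a small set can only spread by creating a dense subgraph; see~\cite{cfkr}, for example. The second adapts the halving argument which shows that some member of a family of $N$ sets is determined by $\log_2 N$ coordinates; see~\cite{klrs}.

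The rest of the paper is arranged as follows. Section~\ref{s:pre} contains our notation and the known results on which we rely. The theorems above, and the matching upper bounds, are proved in Section~\ref{s:proof}. We end in Section~\ref{s:conc} with some problems that remain open.

\section{Preliminaries}\label{s:pre}
All graphs are finite and simple, cycles are identified with their edge sets, and logarithms are natural.

Let $\CC$ be a Hamiltonian cycle of a graph $G$. The edges of $G$ outside $\CC$ are its \emph{chords}. For $X \subset V(G)$, we write $\partial X$ for the set of vertices joined to $X$ by an edge of $\CC$. Given an integer $k \ge 1$, we call a nonempty set $X \subset V(G)$ a \emph{$k$-anchor} of $\CC$ if
\begin{enumerate}
\item no edge of $\CC$ has both ends in $X$, and
\item every vertex of $\partial X$ is joined to $X$ by at least $k$ chords.
\end{enumerate}
Note that an anchor $X$ is disjoint from $\partial X$. Also, $|\partial X| \ge |X|$, since the successors of the vertices of $X$ around $\CC$ are distinct.

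Our main tool is Thomassen's version~\cite{th96, th97} of the `lollipop argument' of Thomason~\cite{thomason}. It is often stated for dominating sets, whereas we can only afford to dominate $\partial X$, so we include the short proof.

\begin{proposition}\label{lollipop}
If a Hamiltonian cycle $\CC$ of a graph $G$ has a $1$-anchor $X$, then $G$ has a Hamiltonian cycle other than $\CC$ that contains every edge of $\CC - X$.
\end{proposition}
\begin{proof}
Let $H$ consist of $\CC$ together with one chord from each vertex of $\partial X$ to $X$. Then $X$ is independent in $H$, and $H - X = \CC - X$ has exactly $|X|$ components. These components are paths whose ends are the vertices of $\partial X$, and each of these ends has degree $3$ in $H$.

Fix $x \in X$ and an edge $e$ of $\CC$ at $x$. Consider the Hamiltonian paths $P$ of $H$ that start at $x$ with the edge $e$ and contain every edge of $\CC - X$. Such a path alternates between vertices of $X$ and components of $\CC - X$, so its last vertex $v$ lies in $\partial X$. Exactly two edges $vw$ of $H$ are not on $P$, and both have $w \in X$. The number of pairs $(P, vw)$ arising in this way is therefore even.

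If $w \ne x$, let $w'$ be the vertex after $w$ on $P$. Then $P' = P + vw - ww'$ is a different path of the same kind, and it ends at $w'$. The map $(P,vw) \mapsto (P', w'w)$ is an involution without fixed points on the pairs with $w \ne x$. Hence, the number of pairs with $w = x$ is even. These pairs correspond bijectively to the Hamiltonian cycles of $H$ that contain $e$ and every edge of $\CC - X$. As $\CC$ is one such cycle, there is another.
\end{proof}

To pass from girth to local sparsity, we use the following consequence of the Moore bound for irregular graphs, due to Alon, Hoory and Linial~\cite{ahl}.

\begin{proposition}\label{moore}
Let $b \ge 1$. A graph with average degree at least $b+1$ and girth at least $g$ has at least $b^{\lfloor (g-1)/2 \rfloor}$ vertices, and at least $2b^{g/2-1}$ vertices if $g$ is even. \qed
\end{proposition}

For graphs that are not bipartite, we need the local lemma of Erd\H{o}s and Lov\'asz~\cite{el}.

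\begin{proposition}\label{lll}
Suppose that each event in a finite family has probability at most $p$ and is mutually independent of all but at most $D \ge 1$ of the others. If $4pD \le 1$, then with positive probability none of the events occurs. \qed
\end{proposition}

We also use Chernoff's inequality in the following form: a binomial random variable with mean $m$ is at most $m/2$ with probability at most $e^{-m/8}$.

\section{Proofs of the main results}\label{s:proof}
Our first lemma shows that, in a locally sparse graph, Proposition~\ref{lollipop} survives the prescription of many edges.

\begin{lemma}\label{robust}
Let $t \ge 2$, and let $\CC$ be a Hamiltonian cycle of a graph $G$ with a $t$-anchor $X$. If $F \subset E(\CC)$ satisfies
\[ 18|F| < \mu\bigl(G, (t+3)/2\bigr), \]
then $G$ has a Hamiltonian cycle other than $\CC$ that contains $F$.
\end{lemma}
\begin{proof}
Write $m = |F|$. If $m = 0$, then Proposition~\ref{lollipop} applies directly, so suppose that $m \ge 1$. We shall find a $1$-anchor $X' \subset X$ that meets no edge of $F$; the lemma then follows from Proposition~\ref{lollipop}.

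For each $y \in \partial X$, fix a set $A_y$ of $t$ vertices of $X$ joined to $y$ by chords. Let $W_0$ be the set of vertices of $X$ that meet an edge of $F$. No edge of $\CC$ has both ends in $X$, so $|W_0| \le m$. Starting from $W = W_0$, we repeat the following step for as long as possible: choose a vertex $y \in \partial X \setminus W$ with $A_y \subset W$, and add to $W$ both $y$ and those of its two neighbours on $\CC$ that lie in $X$.

\begin{claim}\label{small}
Throughout this process, we have $|W| < 16m$.
\end{claim}
\begin{proof}
Suppose that a step adds $y$ and $j$ new vertices of $X$, where $0 \le j \le 2$. The graph $G[W]$ gains $1+j$ vertices. It gains at least $t+j$ edges, namely the $t$ chords from $y$ to $A_y$ and $j$ edges of $\CC$ at $y$. Since $(t+j)/(1+j) \ge (t+2)/3$, the graph $G[W]$ always has at least $(t+2)(|W|-m)/3$ edges.

If the claim fails, consider the first time at which $|W| \ge 16m$. At this time, we have $|W| \le 16m+2 \le 18m$ and $|W| - m \ge 15|W|/16$. Thus $G[W]$ has average degree at least
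\[ 2 \cdot \frac{t+2}{3} \cdot \frac{15}{16} = \frac{5(t+2)}{8} \ge \frac{t+3}{2}, \]
where the last inequality holds because $t \ge 2$. This contradicts the assumption that $18m < \mu(G,(t+3)/2)$.
\end{proof}

From now on, let $W$ be the set at which the process stops.

\begin{claim}\label{survive}
The set $X' = X \setminus W$ is nonempty.
\end{claim}
\begin{proof}
Suppose that $X \subset W$. Then $A_y \subset W$ for every $y \in \partial X$, and as the process has stopped, $W = X \cup \partial X$. The graph $G[W]$ contains $2|X|$ edges of $\CC$ incident to $X$, and at least $t|\partial X|$ chords. Since $|\partial X| \ge |X|$ and $t \ge 2$, its average degree is at least
\[ \frac{2\bigl(2|X| + t|\partial X|\bigr)}{|X| + |\partial X|} \ge t+2. \]
By Claim~\ref{small}, it has fewer than $16m$ vertices, which again contradicts our assumption on $F$.
\end{proof}

It remains to check that $X'$ is a $1$-anchor. Let $y \in \partial X'$. Then $y \notin W$, since otherwise its neighbour in $X'$ on $\CC$ would have been added to $W$ no later than $y$ was. As the process has stopped, $A_y$ is not contained in $W$, so $y$ is joined to $X'$ by a chord. Finally, $X'$ is disjoint from $W_0$, so it meets no edge of $F$, as required.
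\end{proof}

We next turn Lemma~\ref{robust} into a count. We cannot predict which Hamiltonian cycles will survive as edges are prescribed, so we ask that all of them have anchors.

\begin{lemma}\label{count}
Let $k \ge 2$ and put $b = (\lfloor k/2 \rfloor + 2)/2$. If $G$ is Hamiltonian and every Hamiltonian cycle of $G$ has a $k$-anchor, then $h(G) \ge b^{\,\mu(G,b+1)/18}$.
\end{lemma}
\begin{proof}
Write $\mu = \mu(G,b+1)$. For $F \subset E(G)$, let $\HH(F)$ be the family of Hamiltonian cycles of $G$ that contain $F$.

\begin{claim}\label{split}
If $\HH(F) \ne \emptyset$ and $18|F| < \mu$, then there is an edge $e$ such that
\[ 0 < |\HH(F \cup \{e\})| \le |\HH(F)|/b. \]
\end{claim}
\begin{proof}
Call an edge \emph{live} if it lies in some member of $\HH(F)$, and \emph{dead} otherwise. We first show that some vertex meets at least $2b$ live edges.

Suppose not. Choose $\CC \in \HH(F)$ and a $k$-anchor $X$ of $\CC$. The edges of $\CC$ are live, so every vertex meets at most $2b - 3 = \lfloor k/2 \rfloor - 1$ live chords. Hence, every vertex of $\partial X$ is joined to $X$ by at least $t = \lceil k/2 \rceil + 1$ dead chords. In other words, $X$ is a $t$-anchor of $\CC$ in the graph $G'$ formed by $\CC$ and the dead edges. We have $t \ge 2$ and $(t+3)/2 \ge b+1$, so
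\[ \mu\bigl(G', (t+3)/2\bigr) \ge \mu > 18|F|. \]
By Lemma~\ref{robust}, $G'$ has a Hamiltonian cycle other than $\CC$ that contains $F$. This cycle belongs to $\HH(F)$ and uses a dead edge, which is impossible.

Now, let $y$ be a vertex that meets at least $2b$ live edges. Every Hamiltonian cycle uses exactly two edges at $y$, so
\[ \sum_{e} |\HH(F \cup \{e\})| = 2|\HH(F)|, \]
where the sum is over the live edges at $y$. There are at least $2b$ terms and all of them are positive, so the smallest one gives the required edge.
\end{proof}

Let $i \ge 0$ be any integer with $18i < \mu$. Starting from $F = \emptyset$, we may apply Claim~\ref{split} $i+1$ times, adding the edge $e$ to $F$ each time. The family $\HH(F)$ shrinks by a factor of at least $b$ at each step and remains nonempty, so $h(G) \ge b^{i+1}$. As $b > 1$, this shows that $\mu$ is finite, and the lemma follows on taking $i = \lceil \mu/18 \rceil - 1$.
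\end{proof}

In a bipartite graph, a vertex class serves as an anchor. In general, we find anchors with the local lemma, following Thomassen~\cite{th98}.

\begin{lemma}\label{anchor}
If $G$ has maximum degree $\Delta$ and minimum degree $d \ge 200 \log \Delta$, then every Hamiltonian cycle $\CC$ of $G$ has a $\lceil (d-2)/16 \rceil$-anchor.
\end{lemma}
\begin{proof}
Note that $\Delta \ge d \ge 200 \log 2 > 100$, and put $r = \lceil (d-2)/2 \rceil$. For each vertex $y$, the vertices joined to $y$ by chords induce a union of paths in $\CC$. Among them, we may therefore choose a set $N_y$ of $r$ vertices, no two of which are consecutive on $\CC$.

Orient $\CC$, and write $v^+$ for the successor of a vertex $v$. Toss a fair coin at each vertex independently, and let $X$ be the set of vertices $v$ for which $v$ shows heads and $v^+$ shows tails. No edge of $\CC$ has both ends in $X$.

The pairs $\{v, v^+\}$ with $v \in N_y$ are disjoint, so $|N_y \cap X|$ is binomial with mean $r/4$. Hence, the event $B_y$ that $|N_y \cap X| \le r/8$ has probability at most $e^{-r/32}$. Since $r \ge 100 \log \Delta - 1 \ge 96 \log \Delta$, this is at most $\Delta^{-3}$.

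The event $B_y$ is determined by $2r \le \Delta$ coins, and each coin is used by at most $2\Delta$ of these events. So $B_y$ is mutually independent of all but at most $2\Delta^2$ of the others. As $8\Delta^2 \cdot \Delta^{-3} \le 1$, Proposition~\ref{lll} gives an outcome in which no $B_y$ occurs. In this outcome, every vertex is joined to $X$ by more than $r/8 \ge (d-2)/16$ chords. In particular, $X$ is nonempty, and it is the anchor we want.
\end{proof}

The three theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{sparse}]
In the first case, let $X$ and $Y$ be the vertex classes, where every vertex of $Y$ has degree at least $d$. For any Hamiltonian cycle, we have $\partial X = Y$, and every vertex of $Y$ is joined to $X$ by at least $d-2$ chords. The result is then Lemma~\ref{count} with $k = d-2$.

In the second case, Lemma~\ref{anchor} allows us to apply Lemma~\ref{count} with $k = \lceil (d-2)/16 \rceil \ge 2$. We have
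\[ \frac{\lfloor k/2 \rfloor + 2}{2} \ge \frac{k+3}{4} \ge \frac{d}{64} > 1, \]
and the result follows because $\mu(G,D)$ is nondecreasing in $D$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{nonbip}]
Every subgraph of $G$ has girth at least $g$. By Proposition~\ref{moore}, we have $\mu(G,b+1) \ge b^{\lfloor (g-1)/2 \rfloor}$, and $\mu(G,b+1) \ge 2b^{g/2-1}$ if $g$ is even. Substituting these bounds into Theorem~\ref{sparse} gives the two theorems.
\end{proof}

Theorem~\ref{sparse} also applies to graphs with short cycles. For example, let $G$ be a Hamiltonian $d$-regular graph on $n$ vertices with $d \ge 1500$, and suppose that its second largest adjacency eigenvalue is at most $d/128$. By the expander mixing lemma, any $s$ vertices induce a graph of average degree at most $ds/n + d/128$. Hence $\mu(G, d/64+1) \ge n/128$, and so $h(G) \ge (d/64)^{n/2304}$.

Finally, we prove the upper bounds stated in the introduction. Both come from small graphs, together with the fact that a graph with $n$ vertices and maximum degree $\Delta$ has at most $\Delta^n$ Hamiltonian cycles.

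\begin{lemma}\label{upper}
For all $d \ge 4$ and all even $g \ge 4$, we have $f(d,g) \le (4d)^{(4d)^{g-1}}$. Moreover, $\log f(d,6) = O(d^2 \log d)$.
\end{lemma}
\begin{proof}
Start with a cycle of length $n = 4(4d)^{g-2}$. We add edges between its two vertex classes, keeping the girth at least $g$ and the maximum degree at most $4d$. Each new edge will be added at a vertex whose current degree is less than $d$, so there are never more than $n(d-1)$ edges.

Suppose that some vertex $v$ has degree less than $d$. Of the $n/2$ vertices in the other class, fewer than $n/4$ have degree $4d$, and fewer than $(4d)^{g-2} = n/4$ are within distance $g-3$ of $v$. So this class contains a vertex $u$ of degree less than $4d$ at distance at least $g-1$ from $v$, and we add the edge $uv$. When no such $v$ remains, we have a Hamiltonian bipartite graph with minimum degree at least $d$ and girth at least $g$. It has at most $(4d)^n \le (4d)^{(4d)^{g-1}}$ Hamiltonian cycles.

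For the second assertion, choose a prime $q$ with $d \le q \le 2d$, and put $N = q^2+q+1$. By Singer's theorem~\cite{singer}, there is a set $S \subset \mathbb{Z}_N$ of size $q+1$ such that every nonzero element of $\mathbb{Z}_N$ is a difference of two elements of $S$ in exactly one way. After a translation, we may assume that $0, 1 \in S$. Take vertices $x_i$ and $y_i$ for $i \in \mathbb{Z}_N$, and join $x_i$ to $y_j$ whenever $j - i \in S$. This bipartite graph is $(q+1)$-regular, has no $4$-cycle, and contains the Hamiltonian cycle $y_0 x_0 y_1 x_1 \cdots y_{N-1} x_{N-1}$. Hence $f(d,6) \le (q+1)^{2N}$, as required.
\end{proof}

\section{Conclusion}\label{s:conc}
The most obvious case that we have not settled is that of minimum degree $3$. When $t = 1$, a step of the process in Lemma~\ref{robust} may add three vertices and only three edges, so a large girth does nothing to stop it. We do not even know the answer to the following.

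\begin{problem}
Does the number of Hamiltonian cycles in a Hamiltonian cubic bipartite graph tend to infinity with its girth?
\end{problem}

In Theorem~\ref{nonbip}, the maximum degree is only used to find anchors, and it would be interesting to know whether it can be dispensed with.

\begin{problem}
Are there constants $d$ and $g$ such that every Hamiltonian graph with minimum degree at least $d$ and girth at least $g$ has a second Hamiltonian cycle?
\end{problem}

Lastly, for large $d$ and $g$, our bounds place $\log\log f(d,g)$ between $(1/2 - o(1))\, g \log d$ and $(1+o(1))\, g\log d$. We suspect that $\log f(d,g)$ is within a factor depending only on $d$ of the least order of a graph with minimum degree $d$ and girth $g$. Our argument does not show this, because the dense subgraph that it finds has average degree only a constant fraction of $d$.

\end{document}
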